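\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\W}{\boldsymbol{W}}
\newcommand{\Q}{\boldsymbol{Q}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\Lm}{\boldsymbol{\Lambda}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\oX}{\overline{X}}
\newcommand{\bJ}{\bar{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
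\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{The maximality principle for spectrally negative Markov additive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the optimal stopping of a discounted function of the running maximum of a spectrally negative Markov additive process and of the state of the modulator at that maximum. \c{C}a\u{g}lar, Kyprianou and Vardar-Acar proposed a solution governed by decoupled differential equations. We show that their formula is false in general, and we solve the problem for every non-negative Borel gain function. The value is finite if and only if an explicit integral test holds. It is then expressed through the scale matrix and the smallest supersolution of a coupled first-order system. For continuous positive gains satisfying a growth condition, we determine exactly when an optimal stopping time exists. The stopping region is given by thresholds if the modulator has two states, or if the gain is a non-decreasing function of the maximum alone. With three states it can be disconnected, even in the Shepp--Shiryaev problem.

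\smallskip
\noindent MSC Classification: 60G40, 60G51

\smallskip
\noindent Key words: Optimal stopping, maximality principle, scale matrices, Markov additive processes.
\end{abstract}

\section{Introduction}

We begin with the class of processes. Let $J$ be an irreducible Markov chain on $E=\{1,\dots,N\}$ with intensity matrix $\Q=(q_{i,j})$, and put $q_i=-q_{i,i}$. While $J=i$, the process $X$ evolves as a L\'evy process $X^i$ with no positive jumps and Laplace exponent $\psi_i$. When $J$ moves from $i$ to $j$, $X$ makes an independent jump distributed as $U_{i,j}\le0$; we set $U_{i,i}=0$. The pair $(X,J)$ is a \emph{spectrally negative Markov additive process} (MAP), with \emph{ordinate} $X$ and \emph{modulator} $J$. As in \cite{CKV}, no $X^i$ has non-increasing paths, and $X$ is not almost surely non-decreasing. In particular, $X$ immediately exceeds its starting point. We write $\PP_{(x,i)}$ for the laws of $(X,J)$ and $(\mathcal G_t)$ for the usual augmentation of its filtration.

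The matrix exponent $\bPsi(\beta)$ has entries $\psi_i(\beta)\delta_{i,j}+q_{i,j}\EE[\e^{\beta U_{i,j}}]$. For $\beta\geq 0$ its Perron--Frobenius eigenvalue $\kappa(\beta)$ is convex, with $\kappa(0)=0$. We write $\Phi(q)$ for the largest root of $\kappa(\beta)=q$. Either $X_t\to-\infty$ almost surely, or $\sup_tX_t=\infty$ almost surely. See \cite[Chapter XI]{Asm} for these facts.

Given $s\ge X_0$, let $\oX_t=s\vee\sup_{u\le t}X_u$ and $Y_t=\oX_t-X_t$. Let $\bJ_t$ be the last value taken by $J$ on the set $\{u\le t:Y_u=0\}$, or a given state $j$ if this set is empty. Then $\Xi=(X,\oX,J,\bJ)$ is a right-continuous strong Markov process. Its states are the points $\zeta=(x,s,i,j)$ with $x<s$, or with $x=s$ and $i=j$. The problem posed by \c{C}a\u{g}lar, Kyprianou and Vardar-Acar \cite{CKV} is to find
\begin{equation}\label{OST}
V(\zeta)=\sup_\tau\EE_\zeta\big[\e^{-q\tau}f(\oX_\tau,\bJ_\tau)\big],
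\end{equation}
where $f:\RR\times E\to[0,\infty)$ is Borel and $\tau$ ranges over almost surely finite stopping times. We take $q>0$; the case $q=0$ is covered in Remark \ref{q0}. Discounted quantities are taken to be zero at time $\infty$. By Fatou's lemma applied to $\tau\wedge n$, allowing infinite stopping times does not change $V$.

Problems of this type go back to Shepp and Shiryaev \cite{SS}. For diffusions, Peskir \cite{Pes} identified the optimal boundary as an extremal solution of a differential equation. This \emph{maximality principle} was extended by Ob\l\'oj \cite{Obl}; Rodosthenous and Zervos \cite{RZ} give a problem to which it does not apply. For spectrally negative L\'evy processes, particular gains are treated in \cite{AKP,Ott,KO}. The idea of solving one stopping problem for each level of the maximum, which we also use, appears in Egami and Oryu \cite{EO}. For two regimes and geometric Brownian motion, Guo \cite{Guo} solved the Russian option, and Gapeev, Kort and Lavrutich \cite{GKL} obtained coupled boundary equations for certain switching payoffs. For MAPs and the gain $\e^s$, \c{C}a\u{g}lar and Vardar-Acar \cite{CV} give a recursive algorithm for a drawdown level in each regime.

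To our knowledge, the only result for MAPs and general $f$ is the main theorem of \cite{CKV} (Theorem 2 of the arXiv version). With $\bZ^{(q)}$ the second scale matrix and $\one=(1,\dots,1)^T$, it asserts that
\begin{equation}\label{CKV}
\begin{aligned}
V(x,s,i,j)&=f(s,j)\,[\bZ^{(q)}(x-s+g(s,j))\one]_i,\\
g'(s,j)&=1-\frac{f'(s,j)}{f(s,j)}\,\frac{[\bZ^{(q)}(g(s,j))\one]_j}{[\bZ^{(q)\prime}(g(s,j))\one]_j}.
\end{aligned}
\end{equation}
The hypotheses are that $f$ is positive and $C^1$, that the equation has a solution with $[\bZ^{(q)}\one]_j>1$ on $(0,g(s,j))$, that the associated stopping time is finite, and a moment condition. We show that \eqref{CKV} can fail under all these hypotheses, even for $f(s,j)=\e^s$. We replace it by a solution of \eqref{OST} that needs none of them.

Section \ref{sec:scale} introduces the function that takes the place of $\bZ^{(q)}\one$. Section \ref{sec:main} states and proves the main results. Section \ref{sec:SS} treats the Shepp--Shiryaev problem and contains the counterexamples, and Section \ref{sec:conc} concludes. One technical proof is left to the Appendix.

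\section{Scale matrices}\label{sec:scale}

Inequalities, maxima and positive parts of vectors are taken entrywise. Write $\Phi=\Phi(q)$ and $T_a=\inf\{t\ge0:X_t\ge a\}$. There is a sub-intensity matrix $\Lm$ such that
\[
\EE_{(x,i)}[\e^{-qT_a};J_{T_a}=k]=[\e^{(a-x)\Lm}]_{i,k},\qquad x\le a .
\]
These entries are strictly positive for $x<a$. The Perron--Frobenius eigenvalue of $\Lm$ is $-\Phi$. We fix a corresponding left eigenvector $\pi>0$ and right eigenvector $\xi\ge\one$. The entries of $\e^{y\Lm}$ are then at most $C\e^{-\Phi y}$. The \emph{scale matrix} $\W=\W^{(q)}$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and satisfies
\begin{equation}\label{LT}
\int_0^\infty\e^{-\beta y}\W(y)\,\dd y=(\bPsi(\beta)-q\I)^{-1}\qquad\text{for large }\beta .
\end{equation}
The matrix $\W(0)$ is diagonal and does not depend on $q$. See \cite{KP,IP}. We have $\bZ^{(q)}(y)\one=\one+q\int_0^y\W(z)\one\,\dd z$.

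The first two parts of the next proposition are essentially contained in \cite{Iv14,Iv17}. We include a short proof of the form we need. Let $\mathcal R$ be the set of times at which $\bJ$ jumps and $J$ does not. Each such time is the end of an excursion of $Y$ from $0$.

\begin{prop}\label{prop1}
\begin{itemize}
\item[(i)] The formula $\bR[0,y]=\W(y)+\Lm\int_0^y\W(z)\dd z$ defines a matrix of finite non-negative measures on $[0,\infty)$. They are absolutely continuous on $(0,\infty)$, and $q\bR[0,\infty)\one=-\Lm\one$. For Borel $F\ge0$,
\begin{equation}\label{occ}
\EE_{(s,s,i,i)}\int_0^\infty\!\e^{-qt}F(\oX_t,\bJ_t,Y_t,J_t)\dd t=\sum_{k,l}\int_s^\infty[\e^{(r-s)\Lm}]_{i,k}\int F(r,k,y,l)\bR_{k,l}(\dd y)\dd r .
\end{equation}
\item[(ii)] For bounded Borel $\varphi:(0,\infty)\to\RR^N$, let $[\G\varphi(y)]_i=\EE_{(-y,i)}\int_0^{T_0}\e^{-qt}\varphi_{J_t}(-X_t)\dd t$. Then $\G\varphi$ is continuous on $[0,\infty)$, and $\G$ has kernel
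\[
\G(y,z)=\e^{y\Lm}\W(z)-\W(z-y),
\]
whose entries are strictly positive for $0<z<y$. As $y\downarrow0$,
\begin{equation}\label{Gsmall}
\G\varphi(y)=y\int_{(0,\infty)}\bR(\dd z)\varphi(z)+\W(0)\int_0^y\varphi(z)\dd z+o(y).
\end{equation}
\item[(iii)] Put $\Gamma_{k,l}=\Lm_{k,l}-\W_{k,k}(0)q_{k,l}\PP(U_{k,l}=0)$ for $k\ne l$, and $\Gamma_{k,k}=0$. Then $\Gamma_{k,l}\ge0$ and, for Borel $F\ge0$,
\begin{equation}\label{jumps}
\EE_{(s,s,i,i)}\sum_{t\in\mathcal R}\e^{-qt}F(\oX_t,\bJ_{t-},\bJ_t)=\sum_{k,l}\int_s^\infty[\e^{(r-s)\Lm}]_{i,k}\Gamma_{k,l}F(r,k,l)\,\dd r .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Fix $k,l\in E$ and a Borel set $B$, and put
\[
m_i(a)=\EE_{(0,0,i,i)}\int_0^{T_a}\e^{-qt}1_{\{\bJ_t=k,\,Y_t\in B,\,J_t=l\}}\dd t .
\]
The Markov property gives $m(\infty)=m(a)+\e^{a\Lm}m(\infty)$. Hence $m(a)=\int_0^a\e^{r\Lm}c\,\dd r$ with $c=-\Lm m(\infty)$. For $i\neq k$,
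\[
m_i(a)\le\PP_{(0,i)}(J\text{ jumps by time }T_a)\,m_k(a)=o(a),
\]
so $c_i=0$. Defining $\bR_{k,l}(B)=c_k=m_k'(0)\geq 0$, we obtain \eqref{occ}.

Let $\widehat\bR$ be the Laplace transform of $\bR$. For $0\le\beta<\Phi$, apply \eqref{occ} to $\e^{\beta X_t}1_{\{J_t=l\}}$. This gives $(q\I-\bPsi(\beta))^{-1}=-(\beta\I+\Lm)^{-1}\widehat\bR(\beta)$, that is,
\[
\widehat\bR(\beta)(\bPsi(\beta)-q\I)=\beta\I+\Lm .
\]
By analyticity this holds for all $\beta\ge0$. Comparison with \eqref{LT} identifies $\bR$, and $\beta=0$ gives its total mass.

By \eqref{occ} again,
\[
\G\varphi(y)=\int_0^y\e^{(y-r)\Lm}\int\bR(\dd b)\varphi(r+b)\,\dd r .
\]
This is continuous in $y$. The kernel is $\int_{(z-y,z)}\e^{(y-z+b)\Lm}\bR(\dd b)$, which has the stated form because $\e^{b\Lm}\bR(\dd b)=\dd(\e^{b\Lm}\W(b))$. It is strictly positive for $z<y$, since $\bR_{l,l}[0,z)>0$ by \eqref{occ} and right-continuity of $\Xi$. As $\G$ has a kernel, the Markov property at rational times shows that $Y$ spends no time in a Lebesgue-null subset of $(0,\infty)$. So $\bR$ is absolutely continuous there, and \eqref{Gsmall} follows from continuity of translation in $L^1$.

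The jumps of $\bJ$ form a sequence of stopping times at which $Y=0$, and $\oX$ increases immediately after each of them. They therefore correspond one-to-one to the jumps of the modulator observed at first passage above successive levels. When killed at rate $q$ in real time, that chain has generator $\Lm$. So the sum over \emph{all} jumps of $\bJ$ satisfies \eqref{jumps} with $\Lm_{k,l}$, $k\neq l$, in place of $\Gamma_{k,l}$. The jumps outside $\mathcal R$ are the jumps of $J$ made while $Y=0$ and without a jump of $X$. By the compensation formula and \eqref{occ}, they contribute $\bR_{k,k}\{0\}q_{k,l}\PP(U_{k,l}=0)$.
\end{proof}

For a Borel function $\theta:(0,\infty)\to[0,1]^N$ with bounded support, define
\begin{equation}\label{Ztheta}
Z_\theta(y)=\one+q\int_y^\infty\W(z-y)\theta(z)\,\dd z,\qquad y\ge0 .
\end{equation}
The choice $\theta=1_{(0,g)}\one$ gives $\bZ^{(q)}(g-y)\one$. This one-parameter family is too small to match $N$ prescribed values at $y=0$. The following theorem, proved in the Appendix, provides the right family.

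\begin{thm}\label{thmZ}
For every $\omega\in[1,\infty)^N$ there is such a function $\theta=\theta(\cdot\,;\omega)$, unique up to null sets, for which
\begin{equation}\label{LCP}
Z_\theta(0)=\omega,\qquad Z_\theta\ge\one,\qquad \theta_i=1\ \text{ a.e.\ on }\{y:[Z_\theta(y)]_i>1\}.
\end{equation}
Write $Z(y;\omega)=Z_\theta(y)$. Then the following hold.
\begin{itemize}
\item[(i)] $Z(y;\omega)=\e^{y\Lm}\omega+q\G(\one-\theta)(y)$, and
\[
Z_i(y;\omega)=\sup_\tau\EE_{(-y,i)}\big[\e^{-q\tau}1_{\{\tau<T_0\}}+\e^{-qT_0}\omega_{J_{T_0}}1_{\{\tau\ge T_0\}}\big].
\]
\item[(ii)] $Z$ is jointly continuous, is convex and non-decreasing in $\omega$, and satisfies $Z(y+a;\omega)=Z(a;Z(y;\omega))$. The map $\omega\mapsto\theta(\cdot\,;\omega)\in L^\infty$ is non-decreasing and weak-$*$ continuous.
\item[(iii)] There is a constant $L$, independent of $\omega$, such that $\theta(y)=\one$ for $y<\Phi^{-1}\log\min_i\omega_i-L$, while $\theta(y)=0$ and $Z(y;\omega)=\one$ for $y>\Phi^{-1}\log\max_i\omega_i+L$.
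\end{itemize}
\end{thm}

We always use the version $\limsup_n n\int_y^{y+1/n}\theta(z;\omega)\dd z$ of $\theta$. It is jointly Borel, and its $i$th entry equals $1$ wherever $Z_i>1$. With $u=Z(\cdot\,;\omega)-\one$, part (i) and the Markov property give
\begin{equation}\label{dynkin}
u_i(y)=\EE_{(-y,i)}\Big[\e^{-q\tau}u_{J_\tau}(-X_\tau)-q\int_0^\tau\e^{-qt}\theta_{J_t}(-X_t)\dd t\Big]
\end{equation}
for all stopping times $\tau\le T_0$.

For $\phi>0$ and $w\in[0,\infty)^N$, put $\omega=(w/\phi)\vee\one$ and
\[
\cV(y;\phi,w)=\phi Z(y;\omega),\qquad \mu(y;\phi,w)=q\phi\,(\one-\theta(y;\omega)).
\]
For $\phi=0$, put $\cV=\e^{y\Lm}w$ and $\mu=0$. In both cases
\begin{equation}\label{riesz}
\cV(y;\phi,w)=\e^{y\Lm}(w\vee\phi\one)+\G\mu(y),
\end{equation}
and $\cV$ is jointly continuous. Define
\begin{align*}
\Pi_k(\phi,w)&=\int_{(0,\infty)}[\bR(\dd y)\mu(y;\phi,w)]_k+\sum_l\Gamma_{k,l}(\phi-w_l)^+,\\
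H_k(\phi,w)&=[\Lm w]_k+\Pi_k(\phi,w).
\end{align*}
For $0<\phi\le w_k$, Proposition \ref{prop1}(i) and $Z_\theta(0)=\omega$ turn this into
\[
-H_k(\phi,w)=q\phi\Big[\W(0)\one+\int_0^\infty\W'(y)\theta(y;\omega)\dd y\Big]_k+\W_{k,k}(0)\sum_{l\ne k}q_{k,l}\PP(U_{k,l}=0)(\phi-w_l)^+ .
\]
Finally, let $\rho_k(y)=q[\bR((y\vee0,\infty))\one]_k$ for $y\in\RR$.

\begin{cor}\label{cor1}
\begin{itemize}
\item[(i)] $\Pi_k$ is continuous, positively homogeneous in $(\phi,w)$ and non-increasing in $w$, and $0\le\Pi_k\le C\phi$.
\item[(ii)] $H_k$ is non-increasing in $w_k$ and non-decreasing in $w_l$ for $l\ne k$.
\item[(iii)] For each $a>0$, the quantities $\Pi_k(\phi,a\one)$ and $\phi\,\rho_k(-\Phi^{-1}\log\phi)$ are bounded by constant multiples of each other on $0<\phi\le a$. For at least one $k$, $\rho_k$ is strictly positive everywhere.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from Theorem \ref{thmZ}(ii), because $\bR$ has an integrable density on $(0,\infty)$. Since $\Lm_{k,k}<0$, it also gives the first claim of (ii).

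For the second claim we may take $\phi=1$, the case $\phi=0$ being clear. On $w_l\le1$ the slope of $H_k$ in $w_l$ is $\Lm_{k,l}-\Gamma_{k,l}\ge0$. On $w_l\ge1$, increase $w_l$ by $\lambda$, and let $\hat\theta\ge\theta$ be the new function. As $Z$ is monotone in $\omega$, we have $q[\G(\hat\theta-\theta)(y)]_k\le\lambda[\e^{y\Lm}]_{k,l}$. Divide by $y$ and use \eqref{Gsmall}. This shows that $\Pi_k$ drops by at most $\lambda\Lm_{k,l}$, as required.

For (iii), put $y_0=\Phi^{-1}\log(a/\phi)$. By Theorem \ref{thmZ}(iii),
\[
\phi\rho_k(y_0+L)\le\Pi_k(\phi,a\one)\le\phi\rho_k(y_0-L).
\]
It suffices to show that, for each $M>0$, there is $c>0$ with $\rho_k(y+M)\ge c\rho_k(y)$ for all $y$. The last claim then follows too, since $\rho_k(0)>0$ for some $k$.

Choose $\delta>0$ with $\rho_k(\delta)\ge\rho_k(0)/2$. As $J$ is irreducible and $X$ is not monotone,
\[
p=\min_i\EE_{(0,i)}\int_0^{T_\delta}q\e^{-qt}1_{\{X_t<-M\}}\dd t>0 .
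\]
Fix $y\ge\delta$, and start $\Xi$ at $(0,0,k,k)$. Let $\sigma_n$ be the times at which successive excursions of $Y$ first exceed $y$, and let $\Sigma=\EE\sum_n\e^{-q\sigma_n}1_{\{\bJ_{\sigma_n}=k\}}$. By the Markov property,
\[
\EE\int_0^\infty q\e^{-qt}1_{\{\bJ_t=k,\,Y_t>y\}}\dd t\le\Sigma,\qquad \EE\int_0^\infty q\e^{-qt}1_{\{\bJ_t=k,\,Y_t>y+M\}}\dd t\ge p\Sigma .
\]
By \eqref{occ}, $\rho_k(y+M)\ge p\rho_k(y)$. For $y<\delta$ we get $\rho_k(y+M)\ge p\rho_k(\delta)\ge p\rho_k(y)/2$.
\end{proof}

\section{Solution of the optimal stopping problem}\label{sec:main}

Write $f_k(s)=f(s,k)$, $\tilde f_k(s)=\e^{-\Phi s}f_k(s)$ and $v_k(s)=V(s,s,k,k)$. For a function $w$ with values in $[0,\infty)^N$, let $H[w](s)$ and $\Pi[w](s)$ be the vectors with entries $H_k(f_k(s),w(s))$ and $\Pi_k(f_k(s),w(s))$. The system that governs \eqref{OST} is
\begin{equation}\label{HJB}
\max\big\{f_k(s)-w_k(s),\ w_k'(s)+H_k(f_k(s),w(s))\big\}=0,\qquad k\in E .
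\end{equation}
A \emph{supersolution} on an interval is a locally bounded Borel function $w$ such that $w_k\ge f_k$ for all $k$ and
\[
w(s)\ge w(t)+\int_s^tH[w](r)\dd r\qquad\text{for all }s<t .
\]
For continuous $f$, a \emph{solution} is a continuous supersolution on $\RR$ such that $w_k'=-H_k[w]$ on $\{w_k>f_k\}$ for each $k$.

\begin{thm}\label{main}
Let $f:\RR\times E\to[0,\infty)$ be Borel. The following are equivalent.
\begin{itemize}
\item[(a)] $V$ is finite everywhere.
\item[(b)] The system \eqref{HJB} has a supersolution on $\RR$.
\item[(c)] The function $f$ is locally bounded and, for each $k\in E$,
\begin{equation}\label{test}
\sup_{s\ge0}\tilde f_k(s)<\infty\quad\text{and}\quad\int_0^\infty\tilde f_k(s)\,\rho_k\big(-\Phi^{-1}\log\tilde f_k(s)\big)\dd s<\infty ,
\end{equation}
where the integrand is $0$ when $\tilde f_k(s)=0$.
\end{itemize}
In that case $v$ is the smallest supersolution, and
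\begin{equation}\label{value}
V(x,s,i,j)=\cV_i\big(s-x;f(s,j),v(s)\big).
\end{equation}
When $f(s,j)>0$, this reads
\[
V(x,s,i,j)=f(s,j)\Big(1+q\int_{s-x}^\infty[\W(z-s+x)\theta(z;\omega)]_i\,\dd z\Big),\qquad\omega=\frac{v(s)}{f(s,j)}\vee\one .
\]
If $f$ is locally bounded and \eqref{test} fails, then $V\equiv\infty$.
\end{thm}

For example, let $N=1$ and let $X$ be a standard Brownian motion. Then $\bR(\dd y)=2\e^{-\Phi y}\dd y$, and \eqref{test} says that $\e^{-\sqrt{2q}\,s}f(s)$ is bounded and square integrable on $[0,\infty)$.

\begin{thm}\label{cont}
Let $f$ be continuous and satisfy \eqref{test}.
\begin{itemize}
\item[(i)] The function $v$ is the minimal solution of \eqref{HJB}.
\item[(ii)] If $\tilde f_k(s)\to0$ as $s\to\infty$ for all $k$, then $v$ is the only solution with $\e^{-\Phi s}v(s)\to0$.
\item[(iii)] Assume moreover that $f>0$. An optimal stopping time exists from every starting point if and only if, for all $s$, $j$ and $l$,
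\begin{equation}\label{star}
v_l(s)<f(s,j)\ \Longrightarrow\ \inf\{y>0:V(s-y,s,l,j)=f(s,j)\}=0 .
\end{equation}
In that case $\tau^*=\inf\{t\ge0:V(\Xi_t)=f(\oX_t,\bJ_t)\}$ is almost surely finite and optimal.
\end{itemize}
\end{thm}

\begin{rem}\label{auto}
If $f$ does not depend on $j$, then \eqref{star} is void. If $f$ is also non-decreasing, then \eqref{test} forces $\tilde f_k\to0$. Indeed, $\tilde f_k\ge\e^{-\Phi}\tilde f_k(s)$ on $[s,s+1]$, and some $\rho_k$ is strictly positive. So, for continuous, positive, non-decreasing $f=f(s)$, finiteness of $V$ alone makes $\tau^*$ finite and optimal.
\end{rem}

When the stopping region is given by thresholds, $\theta$ can be eliminated. Let $W_i$ be the $(q+q_i)$-scale function of $X^i$. It vanishes on $(-\infty,0)$ and has Laplace transform $1/(\psi_i-q-q_i)$. Put
\[
(\cB\varphi)_i(z)=\sum_{l\ne i}q_{i,l}\,\EE[\varphi_l(z-U_{i,l})].
\]
For $b\in[0,\infty)^N$, let $u^b$ be the unique bounded solution of the linear Volterra system
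\begin{equation}\label{volterra}
u_i^b(y)=\int_0^{b_i}W_i(z-y)\big(q-(\cB u^b)_i(z)\big)\dd z,\qquad y\ge0,\ i\in E ,
\end{equation}
which is given by its Neumann series. Set $\cZ(b)=\one+u^b(0)$.

\begin{thm}\label{thresh}
Let $f>0$ satisfy (c). Suppose that either $N\le2$, or $f=f(s)$ is non-decreasing and does not depend on $j$.
\begin{itemize}
\item[(i)] For each $(s,j)$ there is exactly one vector $b=g(s,j)\in[0,\infty)^N$ such that
\[
\cZ(b)=\frac{v(s)}{f(s,j)}\vee\one,\qquad u^b_i>0\text{ on }(0,b_i),\qquad(\cB u^b)_i\le q\text{ on }(b_i,\infty)
\]
for all $i$. We have $V(x,s,i,j)=f(s,j)(1+u_i^{b}(s-x))$. In particular, a point with $x<s$ lies in the stopping region if and only if $s-x\ge g_i(s,j)$.
\item[(ii)] In the second case, suppose also that $f$ is $C^1$. Then $g=g(s)$ does not depend on $j$, and $\inf\{t\geq 0:Y_t\ge g_{J_t}(\oX_t)\}$ is optimal. On the open set where all $g_i(s)>0$, the function $g$ is $C^1$, the Jacobian matrix $D\cZ(g(s))$ is invertible, and
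\begin{equation}\label{gODE}
g'(s)=\one-\frac{f'(s)}{f(s)}\,\big[D\cZ(g(s))\big]^{-1}\cZ(g(s)).
\end{equation}
\end{itemize}
\end{thm}

For $N=1$ we have $\cZ=Z^{(q)}$, and \eqref{gODE} is the equation in \eqref{CKV}; compare \cite{Ott,KO}. Example \ref{ex3} shows that (i) fails in general for $N=3$.

\subsection{Heuristic}

This subsection is motivation only. During an excursion below $s$, the gain is frozen at $\phi=f(s,j)$. If the excursion ends in state $l$, the value becomes $v_l(s)$. Since $X$ moves upwards continuously, one can also stop just before the end, so the reward is effectively $v_l(s)\vee\phi$. Theorem \ref{thmZ}(i) then suggests \eqref{value}. Now regard the level $s$ as time. The modulator at the maximum is a chain with generator $\Lm$. It may be stopped for a reward $f_k(s)$. Otherwise it earns, at rate $\Pi_k$, the premium for being allowed to stop inside excursions. This leads to \eqref{HJB}.

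Formula \eqref{CKV} corresponds to $\theta=1_{(0,g(s,j))}\one$, for which $Z_\theta(0)=\omega$ is a system of $N$ equations in one unknown. The mismatch appears when $\bJ$ jumps from $j$ to $l$. At such a time the candidate \eqref{CKV} jumps from $f(s,j)[\bZ^{(q)}(g(s,j))\one]_l$ to $f(s,l)[\bZ^{(q)}(g(s,l))\one]_l$. These jumps are missing from the It\^o expansion in \cite{CKV}.

\subsection{Verification of optimality}

We do not use It\^o's formula. Instead we use a decomposition in the spirit of the early exercise premium \cite{Jac}; see \cite{EK} for a potential-theoretic approach to stopping L\'evy processes.

\begin{lem}\label{mild}
A Borel function $w$ with finite entries $w_k\ge f_k$ is a supersolution if and only if
\begin{equation}\label{mildeq}
w(s)\ge\e^{(t-s)\Lm}w(t)+\int_s^t\e^{(r-s)\Lm}\Pi[w](r)\dd r,\qquad s<t .
\end{equation}
\end{lem}

\begin{proof}
If $w$ is a supersolution, then $K=-w-\int^{\cdot} H[w](r)\dd r$ is non-decreasing. Integration by parts gives
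\begin{equation}\label{voc}
w(s)=\e^{(t-s)\Lm}w(t)+\int_s^t\e^{(r-s)\Lm}\big(\Pi[w](r)\dd r+\dd K(r)\big),
\end{equation}
and \eqref{mildeq} follows. Conversely, the inequality $w(s)\ge\e^{(t-s)\Lm}w(t)$ alone implies that $\e^{s\Lm_{k,k}}w_k(s)$ is non-increasing. So $w$ is locally bounded and has countably many discontinuities. By \eqref{mildeq},
\[
w(r)-w(r+h)\ge h\Lm w(r+h)+\int_r^{r+h}\Pi[w](r')\dd r'-O(h^2).
\]
Sum this over a partition of $[s,t]$ and let the mesh tend to $0$.
\end{proof}

Given a locally bounded Borel function $w$ with $w_k\ge f_k$, set $V^w(x,s,i,j)=\cV_i(s-x;f(s,j),w(s))$. Then $V^w\ge f$ and $V^w(s,s,i,i)=w_i(s)$. Define the non-decreasing process
\begin{align*}
A_t={}&\int_0^t\e^{-qu}1_{\{Y_u>0\}}\,\mu_{J_u}\big(Y_u;f(\oX_u,\bJ_u),w(\oX_u)\big)\dd u\\
&+\sum_{u\in\mathcal R,\,u\le t}\e^{-qu}\big(f(\oX_u,\bJ_{u-})-w_{J_u}(\oX_u)\big)^+ .
\end{align*}
By quasi-left-continuity, $J$ almost surely does not jump at $T_s$. Hence \eqref{riesz} gives
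\begin{equation}\label{F1}
V^w(\zeta)=\EE_\zeta\big[A_{T_s}+\e^{-qT_s}w_{J_{T_s}}(s)\big],\qquad\zeta=(x,s,i,j),
\end{equation}
while \eqref{occ} and \eqref{jumps} give
\begin{equation}\label{F2}
\EE_{(s,s,i,i)}[A_{T_t}]=\int_s^t\big[\e^{(r-s)\Lm}\Pi[w](r)\big]_i\,\dd r,\qquad s\le t .
\end{equation}

\begin{lem}\label{upper}
Let $w$ be a supersolution on $[s_0,\infty)$. For $\zeta=(x,s,i,j)$ with $s\ge s_0$, and every finite stopping time $\tau$,
\[
V^w(\zeta)\ge\EE_\zeta\big[A_\tau+\e^{-q\tau}V^w(\Xi_\tau)\big].
\]
In particular, $V(\zeta)\le V^w(\zeta)$.
\end{lem}

\begin{proof}
By \eqref{mildeq} and \eqref{F2}, the process $M_r=A_{T_r}+\e^{-qT_r}w_{J_{T_r}}(r)$, $r\ge s$, is a non-negative $(\mathcal G_{T_r})$-supermartingale. By \eqref{F1}, $\EE_\zeta[M_s]=V^w(\zeta)$.

Take an increasing sequence of locally finite, unbounded sets $D_n\subset[s,\infty)$ containing $s$, whose union is dense and contains all discontinuities of $w$. Let $r_n=\min\{r\in D_n:r\ge\oX_\tau\}$. For fixed $r\geq s$ we have $\{\oX_\tau\le r\}=\{\tau\le T_r\}$ almost surely. So $r_n$ is a stopping time for $(\mathcal G_{T_r})_{r\in D_n}$, and $\EE_\zeta[M_{r_n}]\le V^w(\zeta)$.

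Write $\Xi_\tau=\zeta'=(x',s',i',j')$. The Markov property gives
\[
\EE_\zeta[M_{r_n}\mid\mathcal G_\tau]\ge A_\tau+\e^{-q\tau}\Big(\EE_{\zeta'}[A_{T_{s'}}]+[\e^{(r_n-x')\Lm}w(r_n)]_{i'}\Big).
\]
By the choice of $D_n$, we have $r_n\to s'$ and $w(r_n)\to w(s')$. By \eqref{F1}, the right-hand side tends to $A_\tau+\e^{-q\tau}V^w(\Xi_\tau)$. Fatou's lemma completes the proof.
\end{proof}

\begin{lem}\label{lower}
If $v(s_0)$ is finite, then $v$ is a supersolution on $[s_0,\infty)$, and $V\ge V^v$ at all points with $s\ge s_0$.
\end{lem}

\begin{proof}
Clearly $v_k\ge f_k$. Waiting until $T_t$ shows that $v(s)\ge\e^{(t-s)\Lm}v(t)$. So $v$ is locally bounded on $[s_0,\infty)$, and it is continuous off a countable dense set $D$. Let $A$ be built from $w=v$. We first prove that, for every stopping time $\sigma$,
\begin{equation}\label{superm}
V(\zeta)\ge\EE_\zeta\big[\e^{-q\sigma}V^v(\Xi_\sigma)\big].
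\end{equation}

For $r\in D$ and rational $\delta>0$, consider the following rule, started from $\zeta=(x,s,i,j)$. If $s>r$, stop at once. Otherwise let $\eta=\inf\{t\geq 0:V^v(\Xi_t)<f(s,j)+\delta\}$, and stop at $\eta$ if $\eta<T_s$. If $\eta\ge T_s$, wait until $T_r$, and then use a fixed $\delta$-optimal stopping time for the point $(r,r,J_{T_r},J_{T_r})$.

The integrand of $A$ vanishes before $\eta\wedge T_s$. If $0<T_s\le\eta$ and $T_s<\infty$, then $v_{J_{T_s}}(s)\vee f(s,j)\ge f(s,j)+\delta$, so $A$ does not jump at $T_s$. Thus $A_{\eta\wedge T_s}=0$, and \eqref{F1} yields
\[
V^v(\zeta)\le\delta+\EE_\zeta[\e^{-q\eta}f(s,j);\eta<T_s]+\EE_\zeta[\e^{-qT_s}v_{J_{T_s}}(s);\eta\ge T_s].
\]
Take $r=s$ if $s\in D$, and let $r\downarrow s$ otherwise. It follows that the supremum of the expected payoffs of these countably many rules is at least $V^v(\zeta)$. Each expected payoff is Borel in $\zeta$. At time $\sigma$, use the best of the first $n$ rules, and let $n\to\infty$. This proves \eqref{superm}, and $\sigma=0$ gives $V\ge V^v$.

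Now start at $(s,s,k,k)$, and fix $t>s$ and $\varepsilon>0$. Put $\sigma_0'=0$ and
\[
\sigma_n=\inf\{u\ge\sigma'_{n-1}:Y_u>\varepsilon\}\wedge T_t,\qquad\sigma_n'=\inf\{u\ge\sigma_n:Y_u=0\}.
\]
Let $M_u=\e^{-qu}V^v(\Xi_u)$. Since $V=V^v$ when $Y=0$, \eqref{superm} and \eqref{F1} give
\[
\EE[M_{\sigma'_{n-1}}]\ge\EE[M_{\sigma_n}]=\EE[M_{\sigma'_n}+A_{\sigma'_n}-A_{\sigma_n}].
\]
On $\{T_t<\infty\}$ we have $\sigma_n'=T_t$ for all large $n$. Summing and using Fatou's lemma,
\[
v_k(s)\ge[\e^{(t-s)\Lm}v(t)]_k+\EE\sum_n(A_{\sigma'_n}-A_{\sigma_n}).
\]
The process $A$ increases only inside excursions and at their right endpoints. So the sum increases to $A_{T_t}$ as $\varepsilon\downarrow0$. By \eqref{F2}, $v$ satisfies \eqref{mildeq}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main})]
Lemmas \ref{upper} and \ref{lower} give the equivalence of (a) and (b), the minimality of $v$, and \eqref{value}.

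Let $w$ be a supersolution on $[s_0,\infty)$. Multiplying \eqref{mildeq} by $\pi$ gives
\[
\e^{-\Phi s_0}\pi\cdot w(s_0)\ge\e^{-\Phi t}\pi\cdot w(t)+\int_{s_0}^t\e^{-\Phi r}\pi\cdot\Pi[w](r)\dd r .
\]
Hence $w(r)\le a\e^{\Phi r}\one$ for some $a>0$ and all $r\geq s_0$, so $\tilde f_k\le a$ there. Also $\e^{-\Phi r}\Pi_k[w](r)\ge\Pi_k(\tilde f_k(r),a\one)$ by Corollary \ref{cor1}(i), so the latter is integrable on $[s_0,\infty)$. By Corollary \ref{cor1}(iii), \eqref{test} holds with $[s_0,\infty)$ in place of $[0,\infty)$. This proves that (b) implies (c). It also proves the last assertion: if $V(x,s,i,j)<\infty$ at one point, then $v(s+1)$ is finite and Lemma \ref{lower} applies.

Conversely, assume (c). Fix $s_0$, and take $a>0$ with $\tilde f_k\le a$ on $[s_0,\infty)$ for all $k$. Put $w^0(r)=a\e^{\Phi r}\one$ and
\begin{equation}\label{barrier}
w(s)=a\e^{\Phi s}\xi+\int_s^\infty\e^{(r-s)\Lm}\Pi[w^0](r)\dd r,\qquad s\ge s_0 .
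\end{equation}
By Corollary \ref{cor1}(iii), the integral is finite, and it is $o(\e^{\Phi s})$ as $s\to\infty$. Since $w\ge w^0$, we have $w_k\geq f_k$ and $\Pi[w]\le\Pi[w^0]$. So $w$ satisfies \eqref{mildeq}, and Lemma \ref{upper} gives (a).
\end{proof}

\begin{rem}\label{q0}
Theorem \ref{main}, with the value in the form \eqref{value}, also holds for $q=0$, with the definitions
\[
\cV=\phi\one+\e^{y\Lm}(w-\phi\one)^+,\qquad\rho_k\equiv-[\Lm\one]_k,\qquad\Pi_k=\phi\rho_k+\sum_l\Gamma_{k,l}(\phi-w_l)^+ .
\]
To see this, replace the integral in $A$ by a single jump of size $f(\oX_\infty,\bJ_\infty)1_{\{\oX_\infty<\infty\}}$ at time $\infty$. Formula \eqref{jumps} extends to $q=0$ by monotone convergence. The pair $(\oX_\infty,\bJ_\infty)$ is the killing level and last state of the chain with generator $\Lm$. Hence \eqref{F1} and \eqref{F2} persist. In Lemma \ref{lower}, $\eta\wedge T_s$ is finite, because $Y_t\to\infty$ and $\e^{Y_t\Lm}\to0$ on $\{T_s=\infty\}$. The properties of $\Pi$ that we used are evident, and the rest of the proof is unchanged.
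\end{rem}

\begin{proof}[Proof (of Theorem \ref{cont})]
(i) Fix $k$. Let $\mathcal H(r,y)$ denote $H_k(f_k(r),v(r))$ with the entry $v_k(r)$ replaced by $y$. It is continuous and non-increasing in $y$. Suppose that $f_k\le\hat v_k\le v_k$ and that $\hat v_k+\int^\cdot\mathcal H(r,\hat v_k(r))\dd r$ is non-increasing. By Corollary \ref{cor1}(ii), replacing $v_k$ by $\hat v_k$ gives a supersolution. Hence $\hat v_k=v_k$ by minimality. We use this twice.

First, $v_k(t-)\ge v_k(t)\ge v_k(t+)\ge f_k(t)$. Suppose that $v_k(t-)>a>v_k(t+)$ for some $a$. Take $C\ge\sup_{t-1\le r\le t}|\mathcal H(r,0)|$. Define $\hat v_k(r)=a+C(t-r)$ on $(t-\delta,t)$, $\hat v_k(t)=v_k(t+)$, and $\hat v_k=v_k$ elsewhere. For small $\delta$ this has the properties above, which is a contradiction. So $v$ is continuous, and therefore so is $\mathcal H$.

Second, let $v_k(t)>f_k(t)$. By Peano's theorem, the equation $y'=-\mathcal H(r,y)$ with $y(t)=v_k(t)$ has a solution $y>f_k$ on some $[t-\delta,t]$. If $y>v_k$ on an interval $(r_1,r_2)$, with equality at $r_2$, then on that interval
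\[
v_k(r)-y(r)\ge\int_r^{r_2}\big(\mathcal H(r',v_k(r'))-\mathcal H(r',y(r'))\big)\dd r'\ge0,
\]
which is absurd. So $y\le v_k$. Taking $\hat v_k=y$ on $(t-\delta,t]$ and $\hat v_k=v_k$ elsewhere, we find that $y=v_k$ on $(t-\delta,t]$. Thus, on $\{v_k>f_k\}$, the continuous function $v_k$ has the continuous left derivative $-H_k[v]$, and so it is $C^1$ there.

(ii) In \eqref{barrier} we can take $a$ arbitrarily small if $s_0$ is large. So $\e^{-\Phi s}v(s)\to0$. Let $w\ge v$ be another solution with this property, and put
\[
m(s)=\max_k\e^{-\Phi s}(w_k(s)-v_k(s))/\xi_k .
\]
Suppose that $m(s)>0$, with the maximum attained at $k$. Then $w_k(s)>f_k(s)$, and Corollary \ref{cor1} gives
\[
H_k[w](s)\le H_k\big(f_k(s),v(s)+m(s)\e^{\Phi s}\xi\big)\le H_k[v](s)-\Phi\,(w_k(s)-v_k(s)).
\]
So the lower right Dini derivative of $w_k-v_k$ at $s$ is at least $\Phi\,(w_k-v_k)(s)$. That of $m$ is therefore non-negative. Thus $m$ is non-decreasing once it is positive, which contradicts $m\to0$.

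(iii) By \eqref{value} and (i), $V$ is continuous. So $V(\Xi_{\tau^*})=f(\oX_{\tau^*},\bJ_{\tau^*})$ on $\{\tau^*<\infty\}$. Let $A$ be built from $v$.

Suppose that \eqref{star} fails at $(s,j,l)$. Then $l\neq j$ and $V(s-y,s,l,j)>f(s,j)$ for $y$ in some interval $(0,\delta)$. Start at $(s-\delta/2,s,l,j)$. With positive probability, $X$ reaches $s$ before $J$ jumps and before $Y$ reaches $\delta$. On this event $A_{\tau^*}>0$. By Lemma \ref{upper}, an optimal $\tau$ would satisfy both $\tau\ge\tau^*$ and $A_\tau=0$. So none exists.

Now assume \eqref{star}. The integrand of $A$ vanishes before $\tau^*$. Suppose that $A$ jumps at time $u$, with $\oX_u=s$, $\bJ_{u-}=j$ and $J_u=l$. Then, just before $u$ and while $J=l$, the process $Y$ passes through all sufficiently small positive values. By \eqref{star}, $\tau^*<u$. Hence $A_{\tau^*}=0$.

Let $K$ be as in \eqref{voc}, with $w=v$. By (i), $K_k$ is continuous and $\dd K_k$ is carried by $\{v_k=f_k\}$. Put
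\[
B_u=\sum_k\int_{\oX_0}^{\oX_u}\e^{-qT_r}1_{\{J_{T_r}=k\}}\dd K_k(r),
\]
so that $B_{\tau^*}=0$. By \eqref{voc}, \eqref{F1} and \eqref{F2}, for $t\geq s$,
\[
V(\zeta)=\EE_\zeta[A_{T_t}+B_{T_t}+\e^{-qT_t}v_{J_{T_t}}(t)].
\]
The Markov property at $\tau^*\wedge T_t$ now gives
\[
V(\zeta)=\EE_\zeta[\e^{-q\tau^*}f(\oX_{\tau^*},\bJ_{\tau^*});\tau^*<T_t]+\EE_\zeta[\e^{-qT_t}v_{J_{T_t}}(t);T_t\le\tau^*].
\]
By (ii), the last term tends to $0$ as $t\to\infty$. So $\tau^*$ attains $V$.

It remains to show that $\tau^*$ is finite. If $X_t\to-\infty$, then $(\oX,\bJ)$ is eventually constant and $Y_t\to\infty$, so Theorem \ref{thmZ}(iii) applies. Otherwise all $T_r$ are finite. Suppose that $\PP_\zeta(\tau^*=\infty)>0$, and let $p_n=\min_i\PP_{(n,n,i,i)}(\tau^*\le T_{n+2})$. The Markov property at the times $T_n$, for even and for odd $n$, gives $\sum_{n\geq 0}p_n<\infty$. The entries of $\e^{r\Lm}$, $1\le r\le2$, are at least some $c>0$. If $v_k=f_k$ somewhere in $[n+1,n+2]$, then $p_n\ge c$. Hence $v_k(r)>f_k(r)$ for all $k$ and all large $r$.

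Define $A^\sharp$ by $\dd A_u^\sharp=\dd A_u/f(\oX_u,\bJ_{u-})$. From any point with $s\in[n,n+2]$, the mean of $A^\sharp_{T_{n+2}}$ is at most a constant $C$ that does not depend on $n$. Since $A^\sharp_{\tau^*}=0$, formulae \eqref{occ} and \eqref{jumps} give, for every $i$,
\[
c\sum_k\int_{n+1}^{n+2}\frac{\Pi_k[v](r)}{f_k(r)}\dd r\le\EE_{(n,n,i,i)}[A^\sharp_{T_{n+2}}]\le C\,\PP_{(n,n,i,i)}(\tau^*\le T_{n+2}).
\]
So $\sum_k\Pi_k[v]/f_k$ is integrable at infinity. For large $r$, the function $\chi(r)=\e^{-\Phi r}\pi\cdot v(r)$ satisfies
\[
-\frac{\chi'}{\chi}=\frac{\pi\cdot\Pi[v]}{\pi\cdot v}\le\sum_k\frac{\Pi_k[v]}{f_k}.
\]
Hence $\chi$ has a positive limit, contradicting (ii).
\end{proof}

\subsection{Threshold boundaries}

\begin{proof}[Proof (of Theorem \ref{thresh})]
(i) Let $\omega=(v(s)/f(s,j))\vee\one$ and $u=Z(\cdot\,;\omega)-\one$. We first show that each set $\{y>0:u_i(y)>0\}$ has the form $(0,b_i)$. These sets are open and bounded. In the second case,
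\[
V(x,s,i,j)=\sup_\tau\EE_{(0,i)}\Big[\e^{-q\tau}f\Big(s\vee\big(x+\sup_{t\le\tau}X_t\big)\Big)\Big]
\]
is non-decreasing in $x$. So $u$ is non-increasing, and the claim follows. For any $N$, the function $\max_iu_i$ is non-increasing by Theorem \ref{thmZ}(i) and (ii). This settles $N=1$.

Let $N=2$ and, without loss of generality, $i=1$. Suppose that $u_1(y_1)>0$, and let $D$ be the zero set of $u_1$. If $y<y+h<y_1$ and $y,y+h\in D$, then $u(y+h)\le u(y)$, because $u_2=\max_iu_i$ at both points. By Theorem \ref{thmZ}(ii), $u(y+nh)\le u(y)$ for all $n$, so $y+nh\in D$. As a neighbourhood of $y_1$ misses $D$, the possible $h$ are bounded below. So $D\cap[0,y_1]$ is finite, and $\theta_1=1$ a.e.\ on $(0,y_1)$.

Suppose that $y_0\in D\cap(0,y_1)$. Let $\hat u,\hat\theta$ correspond to $\omega-\varepsilon(\omega-\one)$, with $\varepsilon>0$ so small that $\hat u_1(y_1)>0$. By the previous paragraph, $\hat\theta_1=1$ a.e.\ on $(0,y_1)$ as well. By convexity, $0\leq \hat u\le(1-\varepsilon)u$. Choose $y_2\in(0,y_0)\setminus D$. Let $\tau$ be the first time that $J$ jumps or $-X$ leaves $(y_2,y_1)$. By \eqref{dynkin},
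\[
0=u_1(y_0)-\hat u_1(y_0)\ge\varepsilon u_1(y_2)\,\EE_{(-y_0,1)}[\e^{-q\tau};X_\tau=-y_2,\,J_\tau=1]>0 .
\]
This contradiction proves the claim.

Next, row $i$ of the identity $(\bPsi(\beta)-q\I)\int_0^\infty\e^{-\beta y}\W(y)\dd y=\I$ inverts to
\begin{equation}\label{row}
\W_{i,k}(y)=\delta_{i,k}W_i(y)-\sum_{l\ne i}q_{i,l}\int_0^yW_i(y-z)\,\EE[\W_{l,k}(z+U_{i,l})]\dd z .
\end{equation}
Hence, for any $\theta$ as in \eqref{Ztheta}, the function $u=Z_\theta-\one$ is the unique bounded solution with bounded support of
\[
u_i(y)=\int_y^\infty W_i(z-y)\big(q\theta_i(z)-(\cB u)_i(z)\big)\dd z .
\]
For our $\theta$, we have $u_i=0$ on $(b_i,\infty)$, and $W_i>0$ on $(0,\infty)$. By Titchmarsh's convolution theorem, $q\theta_i=(\cB u)_i$ a.e.\ on $(b_i,\infty)$. Also $\theta_i=1$ on $(0,b_i)$. So $u=u^b$, and $b$ has the stated properties.

Conversely, let $b$ have these properties. Put $\theta_i=1$ on $(0,b_i)$ and $\theta_i=(\cB u^b)_i/q$ elsewhere. Then $Z_\theta=\one+u^b$, and \eqref{LCP} holds. So $b$ is unique by Theorem \ref{thmZ}.

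(ii) The first sentence of the conclusion follows from (i), the monotonicity of $u$, and Remark \ref{auto}. Also $g_i(s)>0$ if and only if $v_i(s)>f(s)$. Put
\[
\gamma^b=q\one-\cB u^b,\qquad(\cK_b\varphi)_i(y)=\int_0^{b_i}W_i(z-y)(\cB\varphi)_i(z)\dd z .
\]
In the supremum norm, $\|\cK_b^n\|\le C^n/n!$ locally uniformly in $b$. Subtracting two copies of \eqref{volterra} gives
\begin{equation}\label{diff}
\big[(I+\cK_b)(u^{b'}-u^b)\big]_i(y)=\int_{b_i}^{b_i'}W_i(z-y)\gamma_i^{b'}(z)\dd z .
\end{equation}
So $u^b$ is locally Lipschitz in $b$, and $\gamma^b(z)$ is jointly continuous. Let $e_l$ be the $l$th unit vector and $\varphi^l=(I+\cK_b)^{-1}[W_l(b_l-\cdot)e_l]$. Dominated convergence in \eqref{diff} and in the Neumann series shows that $\cZ$ is $C^1$ on $(0,\infty)^N$, with
\[
\frac{\partial\cZ}{\partial b_l}=\gamma^b_l(b_l)\,\varphi^l(0).
\]

The vectors $\varphi^l(0)$ are linearly independent. Indeed, suppose that $\varphi=\sum_lc_l\varphi^l$ vanishes at $0$. Then $c_iW_i(b_i)=(\cK_b\varphi)_i(0)$. Hence $\varphi_i=0$ on $(b_i,\infty)$ and, for $y\le b_i$,
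\[
\varphi_i(y)=\int_0^{b_i}\Big(\frac{W_i(b_i-y)W_i(z)}{W_i(b_i)}-W_i(z-y)\Big)(\cB\varphi)_i(z)\dd z .
\]
The kernel is the $(q+q_i)$-potential density of $-X^i$ killed on leaving $[0,b_i]$; see \cite[Theorem 8.7]{Kyp}, the case of a pure drift being immediate. So $\|\varphi\|\le\max_i\frac{q_i}{q+q_i}\|\varphi\|$. Thus $\varphi=0$ and all $c_i=0$.

Now let $b=g(s)\in(0,\infty)^N$. Each $\gamma_i^b$ is non-decreasing, because $u^b$ is non-increasing. Since $u_i^b(0)>0$, \eqref{volterra} forces $\gamma_i^b>0$ on $[b_i,\infty)$. So $D\cZ(b)$ is invertible.

The function $g$ is locally bounded by Theorem \ref{thmZ}(iii). If $s_n\to s$ and $g(s_n)\to b'$, then $u^{b'}=u^b$ by continuity, so $b'\ge b$. Then \eqref{diff} gives $b'=b$. Thus $g$ is continuous at $s$. As $\cZ(g)=v/f$, Theorem \ref{cont}(i) and the inverse function theorem show that $g$ is $C^1$ near $s$.

Finally, $\theta=\one$ near $0$. So \eqref{riesz} and \eqref{Gsmall} give $H[v](s)=f(s)\,(u^b)'(0+)$. For small $y$ we have $u^b(y)=u^{b-y\one}(0)$, and so $(u^b)'(0+)=-D\cZ(b)\one$. The equation $v'=-H[v]$ therefore reads
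\[
f'\cZ(g)+fD\cZ(g)g'=fD\cZ(g)\one,
\]
which is \eqref{gODE}.
\end{proof}

\section{The Shepp--Shiryaev problem}\label{sec:SS}

In this section $f(s,j)=\e^sh_j$, with all $h_j>0$. For $0<q\le\kappa(1)$, the value was already observed to be infinite in \cite{CKV}.

\begin{thm}\label{russian}
If $0<q\le\kappa(1)$, then $V\equiv\infty$. If $q>0\vee\kappa(1)$, then the system
\begin{equation}\label{alg}
\max\{h_k-a_k,\ a_k+H_k(h_k,a)\}=0,\qquad k\in E,
\end{equation}
has exactly one solution $a\in[0,\infty)^N$, and
\[
V(x,s,i,j)=\e^sh_j\,Z_i\big(s-x;(a/h_j)\vee\one\big).
\]
If $N\le2$, the thresholds $g_i(s,j)$ do not depend on $s$. If $h=\one$, then for any $N$ there are constants $c_i\geq 0$ such that $\inf\{t\geq 0:Y_t\ge c_{J_t}\}$ is optimal. When all $c_i>0$, they satisfy $D\cZ(c)\one=\cZ(c)$.
\end{thm}

\begin{proof}
Here $\tilde f_k(s)=h_k\e^{(1-\Phi)s}$, and some $\rho_k$ is strictly positive. So \eqref{test} holds if and only if $\Phi>1$, that is, $q>\kappa(1)$. In that case $v(s)=\e^sv(0)$ by translation invariance. By homogeneity, $\e^sa$ solves \eqref{HJB} if and only if $a$ solves \eqref{alg}. Now apply Theorems \ref{main}, \ref{cont} and \ref{thresh}.
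\end{proof}

We end with three examples, all with $q=2$. The first two satisfy the hypotheses of the main theorem of \cite{CKV}. In both, $g(s,j)$ is constant in $s$ and $X$ has Brownian paths, so the associated stopping time is finite. The moment condition holds because $\oX_t$ has all exponential moments.

\begin{exa}\label{ex1}
Let $N=2$, and let $X$ be a standard Brownian motion independent of $J$. Then $\bZ^{(q)}(y)\one=\cosh(2y)\one$ for $y\ge0$. The equation in \eqref{CKV} is solved by $g\equiv c$, where $\tanh2c=1/2$. So \eqref{CKV} asserts that $V(0,0,1,1)=2h_1/\sqrt3$, whatever the value of $h_2$. But stopping at $T_1$ gives $V(0,0,1,1)\ge\e\,h_2\,[\e^{\Lm}]_{1,2}$, which is larger when $h_2$ is large.
\end{exa}

\begin{exa}\label{ex2}
The formula also fails for $h=\one$. Let $X^1$ and $X^2$ be driftless Brownian motions with variances $1$ and $1/4$. Let $q_{1,2}=q_{2,1}=\varepsilon$ and $U_{i,j}=0$. By \eqref{row}, $[\W\one]_j=(1+O(\varepsilon))W_j$ uniformly on compact sets. So $[\W\one]_j>0$ on any given interval $(0,M]$ when $\varepsilon$ is small. Moreover, as $\varepsilon\downarrow0$,
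\[
[\bZ^{(q)}(y)\one]_j-[\bZ^{(q)\prime}(y)\one]_j\to\cosh(\alpha_jy)-\alpha_j\sinh(\alpha_jy),\qquad\alpha_1=2,\ \alpha_2=4,
\]
locally uniformly. The two limits change sign at different points. For small $\varepsilon$, the equation in \eqref{CKV} therefore has constant solutions $g(s,j)=c_j$ with $c_1>c_2$. For $c_2<s-x<c_1$, formula \eqref{CKV} gives $V(x,s,1,1)>\e^s=V(x,s,1,2)$. This is impossible, since the problem does not depend on $j$.
\end{exa}

The last example shows that no threshold formula can hold in general, even if the thresholds may depend on both $i$ and $j$. It also shows that \eqref{star} can fail.

\begin{exa}\label{ex3}
Let $N=3$. Let $X$ be independent of $J$, with unit drift and with jumps of size $-2$ at rate $4$. Then $\kappa(1)<0$. Let $J$ be the cyclic chain with $q_{1,2}=\lambda$ and $q_{2,3}=q_{3,1}=1$, and take $h=(1,\frac14,4)$.

Excursions start at depth $2$, at rate $4$ per unit of level. Hence $\Lm=\Q-6\I+4\e^{2\Lm}$, $\Gamma_{k,l}=4[\e^{2\Lm}]_{k,l}$ for $k\neq l$, and $\bR(\dd y)=4\G(2,y)\dd y$ on $(0,\infty)$. By \eqref{riesz},
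\[
H_k(\phi,w)=[\Q w]_k-6w_k+4\cV_k(2;\phi,w),\qquad w_k\ge\phi .
\]
Let $a=(1,\frac56,4)$. From depth $y$ we have $T_0\ge y$, and $4\e^{-4}<\frac14$. So Theorem \ref{thmZ}(i) gives $\cV(y;h_k,a)=h_k\one$ for $y\ge2$. Thus $a_k+H_k(h_k,a)=[\Q a]_k-5a_k+4h_k$. For $k=1,2,3$ this equals $-\lambda/6-1$, $0$ and $-7$ respectively. So $a$ solves \eqref{alg}, for every $\lambda>0$.

Take $j=1$. Then $V(s-y,s,i,1)=\e^s(1+u_i(y))$, where $u=Z(\cdot\,;(1,1,4))-\one$. Stopping at the deterministic time $y$ gives
\[
1+u_i(y)\ge\e^{-2y}\big(1+3\e^{-4y}\,\PP_{(0,i)}(J_y=3)\big).
\]
We have $\PP_{(0,2)}(J_y=3)\ge y\e^{-y}$, and $3y\e^{-5y}>\e^{2y}-1$ for $0<y\le1/50$. So $u_2>0$ on $(0,1/50]$, while $v_2(s)=\frac56\e^s<f(s,1)$. Hence \eqref{star} fails, and \emph{no optimal stopping time exists} from $(s-1/100,s,2,1)$.

Next, $\liminf_{\lambda\to\infty}\PP_{(0,1)}(J_y=3)\ge y\e^{-y}$. Fix $\lambda$ so large that $u_1(1/50)>0$. Since $u_2(0)=0$, there is $\delta>0$ with $\lambda u_2<2$ on $[0,\delta]$. Suppose that $u_1(y)>0$ for some $y\le\delta$, and let $y'$ be the largest zero of $u_1$ in $[0,y]$. Apply \eqref{dynkin} at the minimum of $y-y'$ and the first jump time of $(X,J)$. This gives
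\[
u_1(y)=\int_0^{y-y'}\e^{-(6+\lambda)t}\big(\lambda u_2(y-t)-2\big)\dd t<0,
\]
a contradiction. So, when $J=\bJ=1$, the stopping region contains the drawdowns in $[0,\delta]$ and in $[2,\infty)$, but not the drawdown $1/50$. \emph{The stopping region is disconnected.}
\end{exa}

\section{Conclusion}\label{sec:conc}

Theorem \ref{main} and Remark \ref{q0} determine the value of \eqref{OST} for every non-negative Borel gain and every $q\ge0$. The maximality principle holds for the vector $v$ of values at the maximum, even when the stopping region has no description by thresholds. In particular, the capped gains $(\e^{s\wedge\epsilon}-K)^+h_j$, for which no details are given in \cite{CKV}, are covered by Theorem \ref{main} and Theorem \ref{cont}(i) and (ii) for every $q>0$. Without the cap, their value is finite exactly when $q>\kappa(1)$.

Outside the cases of Theorem \ref{thresh}, the function $\theta$ is determined by \eqref{LCP}, or by the iteration in the Appendix, rather than in closed form. Our criterion for the existence of an optimal stopping time assumes that $f$ is continuous, positive and $o(\e^{\Phi s})$. We have not treated running costs, or gains that depend on $(X_t,J_t)$.

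\section*{Appendix: Proof of Theorem \ref{thmZ}}

Put $\alpha=\omega-\one$. Call a Borel function $\theta:(0,\infty)\to[0,1]^N$, with no condition on its support, \emph{admissible} if
\begin{equation}\label{adm}
u(y):=\e^{y\Lm}\alpha-q\G\theta(y)\ge0\quad\text{and}\quad\theta_i=1\ \text{a.e.\ on }\{u_i>0\}.
\end{equation}
The function $u$ is then continuous, and it satisfies \eqref{dynkin} by the Markov property. Since $q\G\one=\one-\e^{y\Lm}\one$, we have $\one+u=\e^{y\Lm}\omega+q\G(\one-\theta)$.

\medskip
\emph{Existence.} We use a bounded penalisation, a standard device for obstacle problems; see \cite{BK}. For $\lambda>0$, let $\Lm_\lambda$ and $\G_\lambda$ be $\Lm$ and $\G$ with $q$ replaced by $q(1+\lambda)$. The map
\[
\varphi\mapsto\e^{y\Lm_\lambda}\alpha+q\G_\lambda(\lambda\varphi-\one)^+
\]
is a contraction, with constant $\lambda/(1+\lambda)$, on bounded non-negative Borel functions. Its fixed point $u^\lambda\ge0$ is non-decreasing in $\alpha$. By the resolvent equation,
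\[
(I+q\lambda\G)\G_\lambda=\G,\qquad(I+q\lambda\G)\e^{y\Lm_\lambda}\alpha=\e^{y\Lm}\alpha .
\]
Therefore $u^\lambda=\e^{y\Lm}\alpha-q\G\theta^\lambda$, where $\theta^\lambda=(\lambda u^\lambda)\wedge\one$. Along some sequence $\lambda\to\infty$, the functions $\theta^\lambda$ converge weak-$*$ to a limit $\theta$. As $\G(y,\cdot)$ is integrable, $u^\lambda\to u:=\e^{y\Lm}\alpha-q\G\theta$ pointwise, so $u\geq 0$. On $\{u_i>0\}$ we have $\theta_i^\lambda\to1$ pointwise. So $\theta$ is admissible.

\medskip
\emph{Uniqueness.} Let $\theta$ be admissible. For $\tau\le T_0$, \eqref{dynkin} can be written as
\[
1+u_i(y)=\EE_{(-y,i)}\Big[\e^{-q\tau}\big(1+u_{J_\tau}(-X_\tau)\big)+q\int_0^\tau\e^{-qt}\big(1-\theta_{J_t}(-X_t)\big)\dd t\Big].
\]
So $1+u_i(y)$ dominates the supremum in (i). Equality is attained at the minimum of $T_0$ and the first time that $u_{J_t}(-X_t)=0$. Hence $u$ is unique.

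Moreover, $\G$ is injective. If $\G\varphi\equiv0$, then $\int_0^{t\wedge T_0}\e^{-qr}\varphi_{J_r}(-X_r)\dd r$ is a continuous martingale of finite variation, so it vanishes. Thus $\G|\varphi|\equiv0$, and $\varphi=0$ a.e.\ by positivity of the kernel. Hence $\theta$ is unique, and $\theta^\lambda\to\theta$ weak-$*$ as $\lambda\to\infty$. Parts (i)--(iii) are now statements about this $\theta$ and $Z=\one+u$; we identify $Z$ with $Z_\theta$ at the end.

\medskip
\emph{Dependence on $\omega$.} By the supremum formula, $Z$ is convex, non-decreasing and $1$-Lipschitz in $\omega$. Each $\theta^\lambda$ is non-decreasing in $\omega$, and hence so is $\theta$. If $\omega_n\to\omega$, then every weak-$*$ limit point $\hat\theta$ of $\theta(\cdot\,;\omega_n)$ satisfies $\G\hat\theta=\G\theta(\cdot\,;\omega)$. Injectivity gives weak-$*$ continuity. Applying \eqref{dynkin} at $T_{-y}$ gives
\begin{equation}\label{flow}
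u(y+a)=\e^{a\Lm}u(y)-q\G[\theta(y+\cdot)](a).
\end{equation}
So $\theta(y+\cdot)$ is admissible for the vector $\one+u(y)$. This is the flow property in (ii).

\medskip
\emph{Support.} By \eqref{flow}, $m=\max_iu_i$ is non-increasing. If $m(y+1)>0$, then for a.e.\ $z\in(0,1)$ some $\theta_l(y+z)$ equals $1$. Hence
\[
m(y+1)\le m(y)-c,\qquad c=q\int_0^1\min_{i,l}\G_{i,l}(1,z)\dd z>0 .
\]
By \eqref{adm}, $m(y)\le C\e^{-\Phi y}\max_i\omega_i$. So $m\le1$ beyond $\Phi^{-1}\log(C\max_i\omega_i)$, and $u$ vanishes from a further distance $1+1/c$ onwards. By \eqref{flow} and injectivity, so does $\theta$. In the other direction,
\[
\one+u(y)\ge\e^{y\Lm}\omega\ge\e^{-\Phi y}\,\frac{\min_i\omega_i}{\max_i\xi_i}\,\one ,
\]
and $\theta=\one$ wherever all entries of the right-hand side exceed $1$. This proves (iii).

\medskip
\emph{The scale matrix form.} For any $\theta$ with bounded support, Proposition \ref{prop1}(ii) gives
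\[
\one+\e^{y\Lm}\alpha-q\G\theta(y)=\e^{y\Lm}\big(\omega-Z_\theta(0)\big)+Z_\theta(y).
\]
If $\theta$ is admissible, then both the left-hand side and $Z_\theta(y)$ equal $\one$ for large $y$. As $\e^{y\Lm}$ is invertible, $Z_\theta(0)=\omega$. Therefore $Z_\theta=\one+u$, and \eqref{LCP} holds. Conversely, the same identity shows that any $\theta$ with bounded support satisfying \eqref{LCP} is admissible. \qed

\begin{thebibliography}{99}

\bibitem{Asm} S. Asmussen, \emph{Applied Probability and Queues}, 2nd ed., Springer, 2003.

\bibitem{AKP} F. Avram, A. E. Kyprianou and M. R. Pistorius, Exit problems for spectrally negative L\'evy processes and applications to (Canadized) Russian options, \emph{Ann. Appl. Probab.} 14 (2004), 215--238.

\bibitem{BK} H. Brezis and D. Kinderlehrer, The smoothness of solutions to nonlinear variational inequalities, \emph{Indiana Univ. Math. J.} 23 (1974), 831--844.

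\bibitem{CKV} M. \c{C}a\u{g}lar, A. Kyprianou and C. Vardar-Acar, An optimal stopping problem for spectrally negative Markov additive processes, \emph{Stochastic Process. Appl.} 150 (2022), 1109--1138; arXiv:1912.10134.

\bibitem{CV} M. \c{C}a\u{g}lar and C. Vardar-Acar, Stopping levels for a spectrally negative Markov additive process, \emph{Commun. Math. Stat.} 14 (2026), 369--390.

\bibitem{EK} M. Egami and T. Koike, A potential-theoretic approach to optimal stopping in a spectrally L\'evy model, arXiv:2506.10538.

\bibitem{EO} M. Egami and T. Oryu, Optimal stopping when the absorbing boundary is following after, arXiv:1308.0509.

\bibitem{GKL} P. V. Gapeev, P. M. Kort and M. N. Lavrutich, Discounted optimal stopping problems for maxima of geometric Brownian motions with switching payoffs, \emph{Adv. Appl. Probab.} 53 (2021), 189--219.

\bibitem{Guo} X. Guo, An explicit solution to an optimal stopping problem with regime switching, \emph{J. Appl. Probab.} 38 (2001), 464--481.

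\bibitem{Iv14} J. Ivanovs, Potential measures of one-sided Markov additive processes with reflecting and terminating barriers, \emph{J. Appl. Probab.} 51 (2014), 1154--1170.

\bibitem{Iv17} J. Ivanovs, Splitting and time reversal for Markov additive processes, \emph{Stochastic Process. Appl.} 127 (2017), 2699--2724.

\bibitem{IP} J. Ivanovs and Z. Palmowski, Occupation densities in solving exit problems for Markov additive processes and their reflections, \emph{Stochastic Process. Appl.} 122 (2012), 3342--3360.

\bibitem{Jac} S. D. Jacka, Optimal stopping and the American put, \emph{Math. Finance} 1 (1991), 1--14.

\bibitem{Kyp} A. E. Kyprianou, \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed., Springer, 2014.

\bibitem{KO} A. E. Kyprianou and C. Ott, A capped optimal stopping problem for the maximum process, \emph{Acta Appl. Math.} 129 (2014), 147--174.

\bibitem{KP} A. E. Kyprianou and Z. Palmowski, Fluctuations of spectrally negative Markov additive processes, \emph{S\'eminaire de Probabilit\'es XLI}, Springer, 2008, 121--135.

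\bibitem{Obl} J. Ob\l\'oj, The maximality principle revisited: on certain optimal stopping problems, \emph{S\'eminaire de Probabilit\'es XL}, Springer, 2007, 309--328.

\bibitem{Ott} C. Ott, Optimal stopping problems for the maximum process with upper and lower caps, \emph{Ann. Appl. Probab.} 23 (2013), 2327--2356.

\bibitem{Pes} G. Peskir, Optimal stopping of the maximum process: the maximality principle, \emph{Ann. Probab.} 26 (1998), 1614--1640.

\bibitem{RZ} N. Rodosthenous and M. Zervos, On the applicability of the maximality principle in optimal stopping: an example involving a diffusion and its running maximum, arXiv:2505.18394.

\bibitem{SS} L. Shepp and A. N. Shiryaev, The Russian option: reduced regret, \emph{Ann. Appl. Probab.} 3 (1993), 631--640.

\end{thebibliography}

\end{document}
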